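\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\mt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Converse theorems for multiple skew-orthogonal polynomials]{Converse theorems for multiple skew-orthogonal polynomials and the multi-component Pfaff lattice hierarchy}
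\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37K10, 15A15, 42C05}
\keywords{Multiple skew-orthogonal polynomials; Pfaff--Toda hierarchy; Favard theorem; Hirota--Miwa equations}

\begin{abstract}
Multiple skew-orthogonal polynomials are known to produce Pfaffian solutions of the multi-component Pfaff lattice hierarchy. We prove converse statements for any number $p\geq2$ of components. The lowest equations of the hierarchy involve only nearest neighbours and the first time of each component. We show that they already force a nonvanishing molecule solution to be the Pfaffian $\tau$-function of a unique skew moment matrix. On the whole lattice, every nonvanishing formal solution of these equations extends to the full hierarchy, and we parametrize all extensions. If zeros are allowed, no system of equations of bounded range has this property, even for solutions with connected support. When all times are kept, on the other hand, the hierarchy is equivalent to the four-point Hirota--Miwa relation together with connectedness of the support.
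\end{abstract}

\maketitle

\section{Introduction}

The link between orthogonal polynomials and integrable lattices runs in two directions. If a weight $\omega(y)$ is multiplied by $\exp(\sum_k t_ky^k)$, then the Hankel determinants of its moments solve the Toda hierarchy, whose first member is
\begin{align}\label{toda}
\tfrac12D_{t_1}^2\tau_n\cdot\tau_n=\tau_{n+1}\tau_{n-1}.
\end{align}
Here $D$ is Hirota's bilinear derivative. Conversely, this one equation brings the moments back. If $\tau_0=1$ and no $\tau_n$ with $n\geq0$ vanishes, then \eqref{toda} forces $\tau_n=\det(\p_{t_1}^{i+j}\tau_1)_{i,j=0}^{n-1}$. This observation, made by Darboux for the two-dimensional Toda lattice \cite{darboux}, is the $\tau$-function counterpart of Favard's theorem. The initial value problem for the Toda hierarchy on the doubly infinite lattice was solved in \cite{takasaki84}, and a converse theorem for multiple orthogonal polynomials, based on nearest-neighbour recurrences, was given in \cite{adv}.

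For a skew-symmetric bilinear form, determinants give way to Pfaffians and the Toda hierarchy to the Pfaff lattice, or DKP, hierarchy \cite{ahv,avm}. Li, Shen, Xiang and Yu \cite{lsxy} introduced multiple skew-orthogonal polynomials (MSOPs). Their main result \cite[Props.~4.6 and 4.8]{lsxy} is that the Pfaffian $\tau$-functions attached to two weights satisfy the bilinear identity of the 2-component Pfaff lattice hierarchy. This is the Pfaff--Toda hierarchy of Willox and Takasaki \cite{willox,takasaki09}. Its lowest members involve only the first times $x_1,x_2$ of the two weights:
\begin{align}\label{pt}
\begin{aligned}
&D_{x_1}\tau_{(a,b+1)}\cdot\tau_{(a,b-1)}+D_{x_2}\tau_{(a+1,b)}\cdot\tau_{(a-1,b)}=0&&(a+b\text{ odd}),\\
&\tfrac12D_{x_1}D_{x_2}\tau_{(a,b)}\cdot\tau_{(a,b)}=\tau_{(a+1,b-1)}\tau_{(a-1,b+1)}-\tau_{(a+1,b+1)}\tau_{(a-1,b-1)}&&(a+b\text{ even}).
\end{aligned}
\end{align}

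Both sides of this correspondence have since been extended. Yao and Li \cite{yaoli} interpreted MSOPs by non-intersecting paths and introduced a partial-skew version. Savchenko and Zabrodin \cite{sz24,sz25a,sz25b} studied the $p$-component hierarchy, which goes back to Kac and van de Leur \cite{kvdl}. They derived its Hirota--Miwa equations and identified the $N$-component Pfaff--Toda hierarchy with the case $p=2N$. Carpentier and Dell'Atti \cite{cd} gave a dressing formulation. Most recently, Ma\~nas \cite{manas} built a theory of MSOPs of mixed type with any number of components, proved normality for large classes of data, and showed that their deformations realize the multi-component Pfaff--Toda hierarchy. That paper also has inverse results, which start from recurrence relations of special types.

To our knowledge, these works do not contain an analogue of Darboux's converse. Two features set the problem apart from \eqref{toda}. The system \eqref{pt} has two equations for one unknown, and more are added when $p\geq3$. Moreover, a solution is not determined by one of its members, because the diagonal blocks of the moment matrix carry infinitely many further functions of one variable.

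In this paper, we prove such a converse for every $p\geq2$. The lowest equations are the system \eqref{L} below, which is \eqref{pt} for $p=2$. Our main result, Theorem \ref{main}, has two parts.
\begin{itemize}
\item On $\N^p$, the nonvanishing solutions of \eqref{L} with $\tau_0=1$ are exactly the $\tau$-functions of perfect systems of MSOPs, and the moments are unique.
\item On $\Z^p$, the nonvanishing formal solutions of \eqref{L} are exactly the nonvanishing restrictions of solutions of the whole hierarchy, and all extensions are described.
\end{itemize}
One would like to drop the nonvanishing hypothesis. Theorem \ref{nogo} shows that this is impossible, even if the support is connected and any system of valid equations of bounded range is added. A characterization with no nonvanishing hypothesis does exist when all times are kept: by Theorem \ref{four}, the hierarchy is equivalent to the four-point relation of \cite{sz25b} together with connectedness of the support. Equivalences between Fay-type identities and hierarchies were known for KP \cite{tt}, for multi-component KP \cite{teo} and, through the auxiliary linear problem, for $p=1,2$ \cite{takasaki07,takasaki09}.

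Section \ref{sec2} recalls MSOPs and the hierarchy. Section \ref{sec3} describes the solutions of the full hierarchy by Pfaffians. This is an application of the spinor geometry of \cite{kvdl}, and it shows that MSOPs give all molecule solutions and are dense among all solutions. The main theorem and the obstruction are proved in Section \ref{sec4}, and the four-point relation is treated in Section \ref{sec5}. The Pfaffian identities we use are proved in the appendix.

\section{Multiple skew-orthogonal polynomials and the $p$-component hierarchy}\label{sec2}

We write $\N=\{0,1,\dots\}$, and we call $n\in\Z^p$ even or odd according to the parity of $n_1+\dots+n_p$. The times are $\mt=(\mt_1,\dots,\mt_p)$ with $\mt_\alpha=(t_{\alpha,1},t_{\alpha,2},\dots)$, and the first times are $x_\alpha=t_{\alpha,1}$. A \emph{family} is a collection $\tau=(\tau_n)$, indexed by the even $n\in\Z^p$, of formal power series over $\C$ in $\mt$ or in $x=(x_1,\dots,x_p)$. Its \emph{support} is $\{n:\tau_n\neq0\}$. The \emph{restriction} of a family in $\mt$ is obtained by setting $t_{\alpha,k}=0$ for $k\geq2$. We put $\xi(\mt_\alpha,z)=\sum_kt_{\alpha,k}z^k$ and $e^{\xi(\mt_\alpha,z)}=\sum_ks_k(\mt_\alpha)z^k$, and $s_\lambda=\det(s_{\lambda_i-i+j})$ is the Schur function.

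\subsection{A brief review of MSOPs}
Take weights $\omega_1,\dots,\omega_p$ and a kernel $\s(y,z)=-\s(z,y)$ with finite moments
\begin{align*}
m^{\alpha\beta}_{ij}=\iint y^iz^j\,\s(y,z)\,\omega_\alpha(y)\omega_\beta(z)\,dy\,dz=-m^{\beta\alpha}_{ji}.
\end{align*}
These form a skew-symmetric matrix $m$ indexed by $\{1,\dots,p\}\times\N$, ordered lexicographically. Principal submatrices are written $m_S$. For $n\in\N^p$ let $S_n=\{(\alpha,i):0\leq i<n_\alpha\}$. If $v\in\N^p$ is odd and $(\alpha_r,i_r)$ is the $r$-th element of $S_v$, then the linear form
\begin{align*}
R_v(y)=\sum_r(-1)^{r-1}\Pf\big(m_{S_v\setminus\{(\alpha_r,i_r)\}}\big)\,y^{i_r}\omega_{\alpha_r}(y)
\end{align*}
is skew-orthogonal to $y^i\omega_\alpha(y)$ for all $(\alpha,i)\in S_v$. Up to normalization, its $p$ polynomial coefficients are the MSOPs of \cite{lsxy}. The system is \emph{perfect} if $\Pf m_{S_n}\neq0$ for all even $n\in\N^p$.

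Multiplying $\omega_\alpha(y)$ by $e^{\xi(\mt_\alpha,y)}$ gives the deformed moments and the $\tau$-functions
\begin{align}\label{taum}
m^{\alpha\beta}_{ij}(\mt)=\sum_{k,l\geq0}s_k(\mt_\alpha)s_l(\mt_\beta)\,m^{\alpha\beta}_{i+k,j+l},\qquad
\tau^m_n(\mt)=\begin{cases}\Pf\, m(\mt)_{S_n},&n\in\N^p,\\0,&n\notin\N^p.\end{cases}
\end{align}
These formulas make sense for any skew-symmetric matrix $m$. As in the classical moment problem for signed measures, this is no gain in generality.

\begin{proposition}\label{kernel}
Let $\omega_\alpha(y)=2+\cos\alpha y$. Every skew-symmetric matrix $m$ is the moment matrix of these weights and a skew-symmetric Schwartz kernel $\s$, which may be taken real if $m$ is real.
\end{proposition}
\begin{proof}
By Borel's lemma there is $F\in C_c^\infty((0,\infty)^2)$ with $(-\mathrm{i}\p_1)^j(-\mathrm{i}\p_2)^kF(\alpha,\beta)=4m^{\alpha\beta}_{jk}$ for all indices. Since $m$ is skew-symmetric, antisymmetrizing $F$ in its two variables preserves these conditions. Define $\s$ by $F(\eta_1,\eta_2)=\iint\s(y,z)e^{\mathrm{i}(\eta_1y+\eta_2z)}dy\,dz$. A moment with weights $\omega_\alpha,\omega_\beta$ is a combination of derivatives of $F$ at the points of $\{0,\pm\alpha\}\times\{0,\pm\beta\}$. Only $(\alpha,\beta)$ can contribute, and its coefficient is $1/4$. If $m$ is real, take the real part of $\s$.
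\end{proof}

\subsection{The bilinear identity and its lowest members}
Let $\E=\{\pm e_1,\dots,\pm e_p\}$ be the set of \emph{directions}. For $f=\varepsilon e_\alpha\in\E$ we call $\alpha(f)=\alpha$ the \emph{axis} of $f$ and put
\begin{align*}
\xi_f(\mt,z)=\varepsilon\,\xi(\mt_\alpha,z),\qquad\sigma_f(n)=(-1)^{n_{\alpha+1}+\dots+n_p},\qquad\p_f=\varepsilon\p_{x_\alpha},\qquad D_f=\varepsilon D_{x_\alpha}.
\end{align*}
The Miwa shift $\mt+[\zeta]_f$ adds $\varepsilon\zeta^k/k$ to $t_{\alpha,k}$ for every $k$. A family solves the \emph{$p$-component Pfaff lattice hierarchy} \cite{kvdl,sz25b} if, for all odd $u,v\in\Z^p$,
\begin{align}\label{bi}
\sum_{f\in\E}\sigma_f(v-u)\Res_z\,z^{f\cdot(v-u)-2}e^{\xi_f(\mt-\mt',z)}\,\tau_{v-f}(\mt-[z^{-1}]_f)\,\tau_{u+f}(\mt'+[z^{-1}]_f)=0.
\end{align}
Here $\Res_z$ is the coefficient of $z^{-1}$, and \eqref{bi} is an identity of formal series in $\mt,\mt'$. It is invariant under even translations of the lattice.

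\begin{remark}
For $p=2$, \eqref{bi} is the identity of \cite[Prop.~4.6]{lsxy}, except for the relative sign of the two components. The case $v=(1,0)$, $u=(0,1)$, $\mt=\mt'$ shows that the Pfaffians \eqref{taum} require the sign used here, which is that of \cite{sz25b}.
\end{remark}

\begin{proposition}\label{low}
The restriction of a solution of \eqref{bi} satisfies
\begin{subequations}\label{L}
\begin{align}
&D_f\tau_{u+g}\cdot\tau_{u-g}+D_g\tau_{u+f}\cdot\tau_{u-f}=0,\label{La}\\
&\tfrac12D_fD_g\tau_n\cdot\tau_n=\tau_{n+f-g}\tau_{n-f+g}-\tau_{n+f+g}\tau_{n-f-g},\label{Lb}\\
&\sgn(f,g,h)\,D_h\tau_{n+f+g}\cdot\tau_n=\tau_{n+f+h}\tau_{n+g-h}-\tau_{n+f-h}\tau_{n+g+h},\label{Lc}\\
&\tau_n\tau_{n+f_1+f_2+f_3+f_4}=\tau_{n+f_1+f_2}\tau_{n+f_3+f_4}-\tau_{n+f_1+f_3}\tau_{n+f_2+f_4}+\tau_{n+f_1+f_4}\tau_{n+f_2+f_3}.\label{Ld}
\end{align}
\end{subequations}
Here $u$ is odd, $n$ is even, and the directions in each equation lie on distinct axes. The factor $\sgn(f,g,h)$ is the sign of the permutation that sorts the three axes, and $\alpha(f_1)<\dots<\alpha(f_4)$.
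\end{proposition}
\begin{proof}
At $\mt=\mt'$, the residue in the $f$-term of \eqref{bi} is $0$, $\tau_{v-f}\tau_{u+f}$ or $-D_f\tau_{v-f}\cdot\tau_{u+f}$ when $f\cdot(v-u)$ is $\leq0$, $1$ or $2$, respectively. Hence \eqref{La}, \eqref{Lc} and \eqref{Ld} follow by taking for $(v,u)$ the pairs
\begin{align*}
(u+f+g,\ u-f-g),\qquad(n+f+g+h,\ n-h),\qquad(n+f_2+f_3+f_4,\ n+f_1).
\end{align*}
For \eqref{Lb}, take $(v,u)=(n+f,n-f)$, apply $\frac12(\p_g-\p_g')$, and set $\mt=\mt'$. The $f$-term gives $-\frac12D_fD_g\tau_n\cdot\tau_n$, the terms $\pm g$ give $\pm\tau_{n+f\mp g}\tau_{n-f\pm g}$, and the others vanish.
\end{proof}

We call \eqref{L} the \emph{lattice equations}. For $p=2$ only \eqref{La} and \eqref{Lb} occur, and they are \eqref{pt}.

\section{Pfaffian form of the solutions of the hierarchy}\label{sec3}

In this section we expand $\tau$-functions in Schur functions and locate the MSOPs among all solutions of \eqref{bi}.

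\subsection{Schur expansions}
Order $I=\{1,\dots,p\}\times\Z$ lexicographically. For $n\in\Z^p$ and a $p$-tuple of partitions $\lambda=(\lambda^1,\dots,\lambda^p)$ put
\begin{align*}
M(n,\lambda)=\{(\alpha,\lambda^\alpha_i-i+n_\alpha):1\leq\alpha\leq p,\ i\geq1\},\qquad S(n,\lambda)=M(n,\lambda)\sd M(0,\emptyset),
\end{align*}
where $\sd$ is the symmetric difference. The map $(n,\lambda)\mapsto S(n,\lambda)$ is a bijection onto the finite subsets of $I$. It is convenient to relabel $I$ by $\E\times\N$, writing $(e_\alpha,k)$ for $(\alpha,k)$ and $(-e_\alpha,k)$ for $(\alpha,-1-k)$. Elements of the second kind are called \emph{holes}. We give $(f,k)$ the \emph{weight} $k+\frac12$. If $S=S(n,\lambda)$ and $S^\alpha$ is its part on the axis $\alpha$, then
\begin{align}\label{weight}
n=\sum_{(f,k)\in S}f,\qquad\text{total weight of }S^\alpha=\tfrac12n_\alpha^2+|\lambda^\alpha|.
\end{align}
We call $n$ the \emph{charge} of $S$. The set $S_n:=S(n,\emptyset)=\{(f,k):0\leq k<f\cdot n\}$ agrees with the earlier one for $n\in\N^p$.

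Every family in $\mt$ has a unique expansion
\begin{align}\label{schur}
\tau_n(\mt)=\sum_\lambda\pi(S(n,\lambda))\,s_\lambda(\mt),\qquad s_\lambda(\mt)=\prod_\alpha s_{\lambda^\alpha}(\mt_\alpha),
\end{align}
where $\pi$ is a function on the finite subsets of $I$ of even size. The next statement is the standard fermionic form of the hierarchy \cite{kvdl}. We include the argument to fix the signs.

\begin{proposition}\label{bf}
The family $\tau$ solves \eqref{bi} if and only if $\pi$ satisfies the Wick relations \eqref{wick}. In particular, the formula $\pi(S)=\Pf A_S$ is a bijection from the skew-symmetric matrices $A$ indexed by $I$ onto the solutions with $\tau_0(0)=1$.
\end{proposition}
\begin{proof}
For a single component write $s_M=s_\lambda$ if $M=M(n,\lambda)$, and let $\nu_M(j)=(-1)^{\#\{i\in M:\,i>j\}}$. The boson--fermion correspondence (see \cite{kvdl} or \cite[Ch.~I, \S5, Ex.~29]{macdonald}) states that
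\begin{align*}
z^ne^{\xi(\mt,z)}s_M(\mt-[z^{-1}])&=\sum_{j\notin M}\nu_M(j)z^js_{M\cup\{j\}}(\mt),\\
z^{-n}e^{-\xi(\mt,z)}s_M(\mt+[z^{-1}])&=\sum_{j\in M}\nu_M(j)z^{-j-1}s_{M\setminus\{j\}}(\mt).
\end{align*}
Let $P=S(v,\lambda)$ and $Q=S(u,\mu)$. By these formulas, the coefficient of $s_\lambda(\mt)s_\mu(\mt')$ in \eqref{bi} is a signed sum of the products $\pi(P\sd\{i\})\pi(Q\sd\{i\})$ over $i\in P\sd Q$. The factors $\nu$ give the parity of the number of later elements of $P\sd Q$ on the axis of $i$, and $\sigma_f(v-u)$ does the same for the later axes. So this coefficient is the left side of \eqref{wick}. The second claim is Lemma \ref{lemA}(i).
\end{proof}

We call the entries of $A$ the \emph{affine coordinates} of the solution and write $A^{fg}_{kl}=A_{(f,k),(g,l)}$.

\subsection{Molecule solutions and MSOPs}
A family is of \emph{molecule type} if $\tau_0=1$ and $\tau_n=0$ for $n\notin\N^p$. Put $\one=(1,\dots,1)$.

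\begin{theorem}\label{mol}
Let $p\geq1$.
\begin{enumerate}
\item[(a)] The solutions of \eqref{bi} of molecule type are exactly the families $\tau^m$, and $m$ is determined by $\tau^m$.
\item[(b)] Given any solution $\tau$ of \eqref{bi} and finitely many of its Taylor coefficients, there are a constant $c$, an even integer $N$ and a matrix $m$ such that the family $(c\,\tau^m_{n+N\one})$ has the same coefficients.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) For $n\in\N^p$ we have $m(\mt)_{S_n}=HmH^\top$, where $H$ is block diagonal with blocks $(s_{j-i}(\mt_\alpha))_{0\leq i<n_\alpha,\,j\geq0}$. The minor summation formula \cite{iw} gives $\Pf(HmH^\top)=\sum_S\Pf(m_S)\det H^S$, where $H^S$ consists of the columns in $S$. By the Jacobi--Trudi formula, $\det H^S=s_\lambda(\mt)$ if $S=S(n,\lambda)$, and $\det H^S=0$ otherwise. Hence $\tau^m$ is the solution whose matrix $A$ is $m$, extended by zero on the holes.

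Conversely, let $\tau$ be a solution of molecule type, and let $\{i,j\}=S(n,\lambda)$ contain a hole. Either $n\notin\N^p$, or $n=0$ and $\lambda\neq\emptyset$. In both cases $A_{ij}=0$. Thus $A$ vanishes on the holes, and $\tau=\tau^m$ for exactly one $m$.

(b) We may assume $\pi(S_*)\neq0$ for some $S_*$. By Lemma \ref{lemA}(i), $\pi(S_*\sd S)=\pi(S_*)\Pf B_S$ for a skew-symmetric matrix $B$. Choose $L$ such that $J=\{(f,k):k<L\}$ contains $S_*$ and all the sets on which the given coefficients depend. Let $N=4L$, and let $J'$ be the set of holes $(-e_\alpha,k)$ with $L\leq k<N$. Then $S_{-N\one}\sd S_*=K\sqcup J'$ with $K\subset J$. This set has even size and $|K|\leq|J'|$, so it has a perfect matching with no edge inside $K$.

Let $B'$ equal $B$ on $J\times J$, equal $\pm1$ on the edges of the matching, and vanish elsewhere. The function $\pi'(S_*\sd S)=\pi(S_*)\Pf B'_S$ defines a solution $\tau'$. It agrees with $\pi$ on subsets of $J$, and it vanishes on sets not contained in $J\cup J'$. Each axis has only $N$ holes in $J\cup J'$. Hence $\tau'_n=0$ unless $n+N\one\in\N^p$, and $\tau'_{-N\one}$ is the constant $\pi'(S_{-N\one})=\pm\pi(S_*)\neq0$. Now translate, normalize, and apply (a).
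\end{proof}

\section{From the lattice equations to the hierarchy}\label{sec4}

We now discard all higher times and all equations except \eqref{L}, and show that nothing is lost. Throughout this section $p\geq2$, the set $\Lambda$ is $\N^p$ or $\Z^p$, and $\E_\Lambda=\E\cap\Lambda$.

\begin{definition}
A family in $x$ is \emph{admissible} for $\N^p$ if it is of molecule type, and admissible for $\Z^p$ if $\tau_0(0)=1$. It is \emph{normal} on $\Lambda$ if it is admissible for $\Lambda$ and $\tau_n(0)\neq0$ for all even $n\in\Lambda$.
\end{definition}

The restriction of $\tau^m$ is normal on $\N^p$ exactly when the system of MSOPs is perfect. On $\Z^p$, generic affine coordinates give a normal restriction, since $\tau_n(0)=\Pf A_{S_n}$.

\begin{theorem}\label{main}
Let $p\geq2$.
\begin{enumerate}
\item[(a)] A family normal on $\N^p$ solves the lattice equations \eqref{L} if and only if it is the restriction of $\tau^m$ for a skew-symmetric matrix $m$. The matrix $m$ is unique, and it is the moment matrix of a perfect system of MSOPs.
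\item[(b)] A family normal on $\Z^p$ solves \eqref{L} if and only if it is the restriction of a solution of the hierarchy \eqref{bi}. There is exactly one such solution for each choice of the affine coordinates
\begin{align}\label{free}
A^{e_\alpha,-e_\alpha}_{kl},\qquad1\leq\alpha\leq p,\quad k\geq0,\quad l\geq1.
\end{align}
\end{enumerate}
\end{theorem}

The proof rests on a set of data that is large enough to determine a normal solution of \eqref{L}, yet can be prescribed freely for a solution of \eqref{bi}. For each axis $\alpha$ fix another axis $\alpha'$. For $f\in\E_\Lambda$ on the axis $\alpha$ and $k\geq0$, put
\begin{align*}
n(f,k)=\begin{cases}kf,&k\text{ even},\\kf+e_{\alpha'},&k\text{ odd}.\end{cases}
\end{align*}
The \emph{Goursat data} of an admissible family are the following series.
\begin{enumerate}
\item[(G1)] $\tau_{f+g}$ on the $(x_{\alpha(f)},x_{\alpha(g)})$-plane, for $f,g\in\E_\Lambda$ on distinct axes.
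\item[(G2)] $\tau_{n(f,k)}$ on the $x_{\alpha(f)}$-axis, for $f\in\E_\Lambda$ and $k\geq2$.
\item[(G3)] If $\Lambda=\Z^p$, also $\tau_0$ on each coordinate axis.
\end{enumerate}

\subsection{From Goursat data to the lattice}

\begin{proposition}\label{uniq}
Let $\tau$ and $\tau'$ be admissible solutions of \eqref{L} with the same Goursat data. If $\tau$ is normal on $\Lambda$, then $\tau=\tau'$.
\end{proposition}
\begin{proof}
In this proof $f,g,h$ denote directions on distinct axes unless stated otherwise. We say that $n$ is \emph{settled} if $\tau_n=\tau_n'$. Points outside $\Lambda$ are settled from the start.

\emph{Step 1: the points $0$ and $f+g$.} If $\Lambda=\N^p$, then $\tau_0=1$, and \eqref{Lc} at $n=0$ gives $\p_h\tau_{f+g}=0$. So (G1) settles $f+g$. If $\Lambda=\Z^p$, put $b_{f,g}=\tau_{f+g}/\tau_0$. Equations \eqref{Lb} and \eqref{Lc} at $n=0$ read
\begin{align*}
\p_f\p_g\log\tau_0=b_{f,-g}b_{-f,g}-b_{f,g}b_{-f,-g},\qquad\pm\p_hb_{f,g}=b_{f,h}b_{g,-h}-b_{f,-h}b_{g,h}.
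\end{align*}
Suppose that the terms of degree less than $d$ of $\log\tau_0$ and of all $b_{f,g}$ are known. The first equation and (G3) give the terms of degree $d$ of $\log\tau_0$. The second equation gives those terms of degree $d$ of $b_{f,g}$ that contain a variable outside the plane of $f$ and $g$, and (G1) gives the rest. By induction on $d$, the points $0$ and $f+g$ are settled.

\emph{Step 2: induction on $\|n\|=\sum_\alpha|n_\alpha|$.} Suppose that all points of norm less than $N$ are settled, and let $n\in\Lambda$ have norm $N\geq2$. Write $n=\sum_ik_if_i$ with $k_i\geq1$ and the $f_i$ on distinct axes. Apart from $n=f+g$ there are five cases, which we treat in the order given. Each series by which we divide is indexed by a point lying coordinatewise between $0$ and $n$. Such a point is in $\Lambda$, so the series is invertible.

(i) \emph{There are at least four summands.} Equation \eqref{Ld} at $n_*=n-f_1-f_2-f_3-f_4$ expresses $\tau_{n_*}\tau_n$ through points of norm $N-2$.

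(ii) \emph{Two coefficients, say $k_1$ and $k_2$, are at least $2$.} Equation \eqref{Lb} at $n-f_1-f_2$ expresses $\tau_n\tau_{n-2f_1-2f_2}$ through points of norm $N-2$.

(iii) \emph{$n=kf+g+h$ with $k\geq2$.} Equation \eqref{Lc} at $(k-1)f+h$, with directions $(g,-h,f)$, gives
\begin{align*}
\tau_n\tau_{(k-2)f}=\tau_{(k-2)f+g+h}\tau_{kf}\pm D_f\tau_{(k-1)f+g}\cdot\tau_{(k-1)f+h}.
\end{align*}
All points on the right have norm $N-2$.

(iv) \emph{$n=kf+g$ with $k\geq3$.} Fix $f$ and $k$, and let $\alpha=\alpha(f)$. For every $g\in\E_\Lambda$ off the axis $\alpha$ put
\begin{align*}
\rho_g=(\tau_{kf+g}-\tau'_{kf+g})/\tau_{(k-2)f+g}.
\end{align*}
Let $h$ be $g$ or a direction on a third axis. Equation \eqref{La} at $u=(k-1)f+g$ gives
\begin{align*}
D_h\tau_{kf+g}\cdot\tau_{(k-2)f+g}=-D_f\tau_{u+h}\cdot\tau_{u-h}.
\end{align*}
The points $u\pm h$ are settled, by induction or by (ii) and (iii). Hence $\p_h\rho_g=0$, and $\rho_g$ depends only on $x_\alpha$. Next, \eqref{Lc} and \eqref{Lb} at $(k-1)f$ give
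\begin{align*}
\tau_{kf+g}\tau_{(k-2)f+h}-\tau_{kf+h}\tau_{(k-2)f+g}=\begin{cases}\pm D_f\tau_{(k-1)f+g+h}\cdot\tau_{(k-1)f},&h\text{ on a third axis},\\-\frac12D_fD_g\tau_{(k-1)f}\cdot\tau_{(k-1)f},&h=-g.\end{cases}
\end{align*}
The points on the right are settled. So $\rho_g=\rho_h$ whenever both are defined. By (G2), $\rho_{e_{\alpha'}}$ vanishes on the $x_\alpha$-axis. Therefore all $\rho_g$ vanish.

(v) \emph{$n=kf$ with $k\geq2$.} Equation \eqref{La} at $(k-1)f$ gives
\begin{align*}
D_g\tau_{kf}\cdot\tau_{(k-2)f}=-D_f\tau_{(k-1)f+g}\cdot\tau_{(k-1)f-g}.
\end{align*}
The points on the right are settled by (iv) or Step 1. So $(\tau_n-\tau_n')/\tau_{(k-2)f}$ depends only on $x_{\alpha(f)}$, and it vanishes by (G2).
\end{proof}

\subsection{From Goursat data to the hierarchy}

\begin{proposition}\label{exist}
Prescribe Goursat data arbitrarily, subject to $\tau_0(0)=1$ and $\tau_{n(f,k)}(0)\neq0$ for all $f\in\E_\Lambda$ and $k\geq1$.
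\begin{enumerate}
\item[(a)] If $\Lambda=\N^p$, there is exactly one $m$ such that $\tau^m$ has these data. Each entry of $m$ is a fixed polynomial in the Taylor coefficients of the data and the numbers $1/\tau_{n(f,k)}(0)$.
\item[(b)] If $\Lambda=\Z^p$, then for each choice of the coordinates \eqref{free} exactly one solution of \eqref{bi} has these data.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition \ref{bf} we must find $A$. In case (a) the unknowns are the entries with both directions in $\E_\Lambda$, and the other entries are zero. To each Taylor coefficient of the data, other than $\tau_0(0)$, we assign a \emph{pivot} as follows. Here $\alpha=\alpha(f)$ and $\beta=\alpha(g)$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c}
data&coefficient&pivot&multiplier\\\hline
(G1)&$x_\alpha^kx_\beta^l$ in $\tau_{f+g}$&$A^{fg}_{kl}$&$\pm1/(k!\,l!)$\\
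(G2)&$x_\alpha^r$ in $\tau_{n(f,k)}$, $k\geq2$&$A^{ff}_{k-2,\,k-1+r}$&$\pm\tau_{n(f,k-2)}(0)/r!$\\
(G3)&$x_\alpha^r$ in $\tau_0$, $r\geq1$&$A^{e_\alpha,-e_\alpha}_{r-1,\,0}$&$\pm1/r!$
\end{tabular}
\end{center}
Up to skew-symmetry, every unknown outside \eqref{free} is a pivot exactly once. Give $A^{fg}_{kl}$ the weight $k+l+1$, the sum of the weights of its two indices. There are finitely many entries of each weight. Order the entries by increasing weight. Within one weight, put the entries \eqref{free} first, and order the $A^{ff}_{ij}$ with $i<j$ by decreasing $i$. We claim that
\begin{align}\label{tri}
\text{coefficient}=\text{multiplier}\times\text{pivot}+\text{a polynomial in earlier entries}.
\end{align}
We use \eqref{schur} and \eqref{weight}. The series $s_\lambda(x_\alpha,0,\dots)$ is a multiple of $x_\alpha^{|\lambda|}$, and it equals $x_\alpha^r/r!$ if $\lambda$ is a row or a column of size $r$.

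For (G1) and (G3), the coefficient is a combination of Pfaffians $\Pf A_S$ in which the total weight of $S$ equals the weight of the pivot. If $|S|\geq4$, all entries of $A_S$ have smaller weight. The sets with $|S|=2$ give the pivot and, in case (G3), entries from \eqref{free}. This proves \eqref{tri} in these cases.

For (G2), the pivot has weight $2k-2+r$. In each contributing set $S$, the part $S^\alpha$ has charge $kf$ and weight $\frac12k^2+r$. The rest of $S$ is empty for even $k$ and is $\{(e_{\alpha'},0)\}$ for odd $k$. Removing one element from $S^\alpha$ leaves weight at least $\frac12(k-1)^2$. So for odd $k\geq3$, an entry joining $S^\alpha$ to $(e_{\alpha'},0)$ has weight at most $k+r<2k-2+r$.

Removing two elements from $S^\alpha$ leaves charge $(k-2)f$, $kf$ or $(k+2)f$. The remaining weight is therefore at least $\frac12(k-2)^2$, with equality only if the remainder is $S_{(k-2)f}$. Hence an entry with both indices in $S^\alpha$ has weight at most $2k-2+r$. In the case of equality it is $A^{ff}_{ij}$ with $k-2\leq i<j$. If $i>k-2$, this entry is earlier than the pivot. If $i=k-2$, it is the pivot, the set $S$ is uniquely determined, and its partition is a row or a column. The cofactor of the pivot is then $\pm\Pf A_{S_{n(f,k-2)}}=\pm\tau_{n(f,k-2)}(0)$. This proves \eqref{tri}.

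The number $\tau_{n(f,k-2)}(0)$ is $1$ for $k=2$. For $k\geq3$ it is itself a coefficient of the data whose pivot has smaller weight. So when the pivots are solved for in order, each multiplier already has its prescribed nonzero value. Thus \eqref{tri} determines all pivots uniquely, by formulas of the stated form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ``if'' statements follow from Proposition \ref{low} and Theorem \ref{mol}(a). Let $\tau$ be a normal solution of \eqref{L}. Proposition \ref{exist} gives a solution of \eqref{bi} with the same Goursat data. In case (a) it is some $\tau^m$, and in case (b) it has any prescribed coordinates \eqref{free}. Its restriction is admissible and solves \eqref{L}, so it equals $\tau$ by Proposition \ref{uniq}. The uniqueness statements are contained in Proposition \ref{exist}. Finally, $m$ is a moment matrix by Proposition \ref{kernel}, and the system is perfect because $\tau$ is normal.
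\end{proof}

Part (a) has a global version for smooth functions, which is the direct analogue of Darboux's formula.

\begin{coro}\label{smooth}
Let $U\subset\mathbb{R}^p$ be open. Let $\tau_n\in C^\infty(U)$ be of molecule type, with $\tau_n$ nowhere zero for all even $n\in\N^p$. Then $\tau$ solves \eqref{L} if and only if $\tau_n=\Pf m_{S_n}$ for a skew-symmetric matrix of smooth functions satisfying
\begin{align}\label{wr}
\p_{x_\gamma}m^{\alpha\beta}_{ij}=\delta_{\gamma\alpha}m^{\alpha\beta}_{i+1,j}+\delta_{\gamma\beta}m^{\alpha\beta}_{i,j+1}.
\end{align}
This matrix is unique.
\end{coro}
\begin{proof}
Condition \eqref{wr} says that the Taylor series of $m$ at each $y\in U$ is the deformation \eqref{taum} of $m(y)$ in the first times. This gives sufficiency and uniqueness.

For necessity, let $\Phi$ denote the formulas of Proposition \ref{exist}(a), so that $\Phi(\tau^\mu)=\mu$ is an identity of rational functions in the entries of $\mu$. Define $m(y)$ by applying $\Phi$ to the Taylor series of $\tau$ at $y$. Then $m$ is smooth. By Theorem \ref{main}(a), that Taylor series is $\tau^\mu(x)$ with $\mu=m(y)$. In particular $\tau_n(y)=\Pf m(y)_{S_n}$. Since $\tau^\mu(x+x')=\tau^{\mu(x)}(x')$, the Taylor series of $m$ at $y$ is $\Phi(\tau^{\mu(x)})=\mu(x)$. This is \eqref{wr}.
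\end{proof}

\begin{remark}
For $p=2$ the first moments are $m^{12}_{00}=\tau_{(1,1)}$, $m^{11}_{01}=\tau_{(2,0)}$ and
\begin{align*}
m^{11}_{12}=\big(\tau_{(3,1)}-\tau_{(2,0)}\,\p_{x_1}^2\tau_{(1,1)}+\p_{x_1}\tau_{(2,0)}\,\p_{x_1}\tau_{(1,1)}\big)/\tau_{(1,1)}.
\end{align*}
The corollary asserts, among other things, that \eqref{pt} makes this quotient independent of $x_2$.
\end{remark}

\subsection{Solutions with zeros: an obstruction}
Some hypothesis is needed in Theorem \ref{main}. For example, the family with $\tau_{(0,0)}=\tau_{(3,3)}=1$ and all other members zero solves \eqref{pt}. It is not the restriction of any $\tau^m$, because $\tau_{(1,1)}=0$ forces all $m^{12}_{ij}=0$. One might hope that a disconnected support is the only problem, or that further equations would repair it. We show that neither is true. A subset of the even lattice is \emph{connected} if any two of its points are joined within it by steps $f+g$ with $f,g\in\E$.

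\begin{theorem}\label{nogo}
Let $p=2$ and $r\geq3$. There is a solution $\tau$ of \eqref{L} with the following properties.
\begin{enumerate}
\item[(i)] Its support is connected, and $\tau_n(0)\neq0$ on the support.
\item[(ii)] On every set of lattice points of $\ell^1$-diameter less than $2r$, it agrees with the restriction of a solution of \eqref{bi}.
\item[(iii)] It is not the restriction of a solution of \eqref{bi}.
\end{enumerate}
Hence no system of differential-difference equations of bounded range characterizes the restrictions, even among families satisfying {\rm(i)}.
\end{theorem}
\begin{proof}
Consider the three segments
\begin{align*}
\Gamma_0=\{(j,j):0\leq j\leq r\},\quad\Gamma_1=\{(2r-j,j):0\leq j<r\},\quad\Gamma_2=\{(j,-j):0<j\leq r\}.
\end{align*}

\emph{A restriction with support $\Gamma_0\cup\Gamma_1$.} Let $q=1+x_1x_2$. Put $m^{12}_{ij}=\p_{x_1}^i\p_{x_2}^jq^{r-1}$ and $m^{22}_{ij}=0$. Put $m^{11}_{ij}=(-1)^i$ if $i+j=2r-1$, and $m^{11}_{ij}=0$ otherwise. These functions satisfy \eqref{wr}, so their Pfaffians $\tau^{[1]}$ are the restriction of a solution of \eqref{bi}.

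In a nonzero term of $\tau^{[1]}_{(a,b)}$, an index $(1,i)$ with $i\geq r$ can be paired only with $(1,2r-1-i)$, and every index on the second axis is paired with one on the first. Hence $\tau^{[1]}$ vanishes outside $\Gamma_0\cup\Gamma_1$, and $\tau^{[1]}_{(2r-j,j)}=\pm\tau^{[1]}_{(j,j)}$. Equation \eqref{Lb} along $\Gamma_0$ now gives, by induction,
\begin{align}\label{cj}
\tau^{[1]}_{(j,j)}=c_jq^{j(r-j)},\qquad c_0=c_1=1,\qquad c_{j+1}c_{j-1}=-j(r-j)c_j^2\quad(0<j<r).
\end{align}
In particular, $c_0,\dots,c_r$ are nonzero.

\emph{A restriction with support $\Gamma_0\cup\Gamma_2$.} Direct substitution shows that \eqref{bi} is invariant under
\begin{align*}
\tau_{(a,b)}(\mt_1,\mt_2)\mapsto c\,\kappa^a\,\tau_{(r-b,r-a)}(-\mt_2,-\mt_1)
\end{align*}
for all nonzero constants $c,\kappa$. This map sends $\tau^{[1]}$ to a restriction $\tau^{[2]}$ with support $\Gamma_0\cup\Gamma_2$. The sequence $c\kappa^jc_{r-j}$ obeys the recursion in \eqref{cj}. So $c$ and $\kappa$ can be chosen to make $\tau^{[2]}=\tau^{[1]}$ on $\Gamma_0$.

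\emph{Gluing.} Let $\tau$ equal $\tau^{[1]}$ on $\Gamma_0\cup\Gamma_1$, equal $\tau^{[2]}$ on $\Gamma_2$, and vanish elsewhere. Then (i) holds. The segments $\Gamma_1$ and $\Gamma_2$ lie on the lines $a+b=2r$ and $a+b=0$, so a set of diameter less than $2r$ misses one of them. This gives (ii). Each equation in \eqref{L} involves a set of diameter at most $4<2r$, so $\tau$ solves \eqref{L}.

\emph{Proof of} (iii). Suppose that $\tau$ is the restriction of a solution $\hat\tau$. Shifting the first times by $x$ gives a solution $\hat\tau(\mt+x)$ with coefficients in $\C[[x]]$. Proposition \ref{bf} applies over the fraction field of this ring. Since $\tau_0=1$, it gives affine coordinates $A(x)$ with $\tau_n=\Pf A(x)_{S_n}$. Write $a_{ij}=A(x)_{(1,i),(1,j)}$ for $i,j\in\Z$. The derivative $\p_{t_1}s_\lambda$ is the sum of the $s_\mu$ with one box removed. Therefore, for $0\leq i<j$,
\begin{align}\label{ric}
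\p_{x_1}a_{ij}=a_{i+1,j}+a_{i,j+1}+\big(a_{-1,0}a_{ij}-a_{-1,i}a_{0j}+a_{-1,j}a_{0i}\big).
\end{align}

Let $1\leq k\leq r$, and suppose that $a_{ij}=0$ for $0\leq i,j<k$. This is trivially true for $k=1$. Equation \eqref{ric} with $j=k-1$ gives $a_{ik}=0$ for $0\leq i<k-1$. Now expand $\tau_{(k+1,b)}$ for $b=\pm(k-1)$. The $k$ indices $(1,0),\dots,(1,k-1)$ cannot be paired with each other, and only $k-1$ indices lie on the second axis. So every nonzero term contains $a_{k-1,k}$, and
\begin{align}\label{frame}
\tau_{(k+1,b)}=\pm a_{k-1,k}\,\tau_{(k-1,b)},\qquad b=\pm(k-1).
\end{align}
If $k<r$, then $\tau_{(k+1,k-1)}=0\neq\tau_{(k-1,k-1)}$. Hence $a_{k-1,k}=0$, and the hypothesis holds for $k+1$. Thus \eqref{frame} holds for $k=r$. As $(r+1,r-1)\in\Gamma_1$, we get $a_{r-1,r}\neq0$. As $(r-1,1-r)\in\Gamma_2$, we then get $\tau_{(r+1,1-r)}\neq0$. But this point lies on none of the three segments, a contradiction.
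\end{proof}

\section{From the four-point relation to the bilinear identity}\label{sec5}

The obstruction above disappears when the higher times are kept. In this section $p\geq1$. A \emph{Miwa point} $a$ consists of a direction $f_a$ and an indeterminate $\zeta_a$. Distinct points have distinct indeterminates but may share a direction. Put
\begin{align*}
(T_a\tau)_n(\mt)=\tau_{n+f_a}(\mt+[\zeta_a]_{f_a}),\qquad
E_{ab}=-E_{ba}=\begin{cases}(\zeta_b-\zeta_a)^{f_a\cdot f_b},&\alpha(f_a)=\alpha(f_b),\\\sgn(\alpha(f_b)-\alpha(f_a)),&\text{otherwise},\end{cases}
\end{align*}
and $T_Z=\prod_{a\in Z}T_a$. For a set $Z$ of an even number $k$ of points, the \emph{$k$-point Hirota--Miwa relation} of Savchenko and Zabrodin \cite{sz25a,sz25b} is
\begin{align}\label{hm}
\sum_{a\in Z}\Big(\prod_{b\in Z\setminus\{a\}}E_{ba}^{-1}\Big)(T_a\tau)_u\,(T_{Z\setminus\{a\}}\tau)_u=0\qquad(u\text{ odd}).
\end{align}
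It is trivial for $k=2$. They derived \eqref{hm} from \eqref{bi}, and we prove the converse from $k=4$ alone.

\begin{theorem}\label{four}
A nonzero family in $\mt$ solves the hierarchy \eqref{bi} if and only if its support is connected and it satisfies \eqref{hm} for all sets of four points. Connectedness cannot be omitted.
\end{theorem}
\begin{proof}
\emph{Step 1: \eqref{bi} is equivalent to the relations \eqref{hm} for all $k$.} In \eqref{bi} put $v=u+\sum_{b\in Z}f_b$ and $\mt=\mt'+\sum_{b\in Z}[\zeta_b]_{f_b}$. With $w=z^{-1}$ we have
\begin{align*}
z^{f\cdot(v-u)}e^{\xi_f(\mt-\mt',z)}=\prod_{b\in Z}(w-\zeta_b)^{-f\cdot f_b},
\end{align*}
expanded in powers of $\zeta_b/w$. The residue in the $f$-term is therefore the sum of the residues at $w=\zeta_a$ over the points $a$ with $f_a=f$. For such $a$, the sign $\sigma_f(v-u)$ is the product of the $E_{ba}^{-1}$ over the points $b$ on other axes. So the left side of \eqref{bi} becomes that of \eqref{hm}.

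Conversely, assume all the relations \eqref{hm}. Given $u,v$ and $N$, choose $Z$ with $\sum_bf_b=v-u$ and with at least $N$ points in each direction $e_\alpha$. In the substituted left side of \eqref{bi}, keep $N$ of the $\zeta_b$ in each direction $e_\alpha$ and set all the others to zero. The first $N$ power sums in $N$ variables are algebraically independent. Hence \eqref{bi} holds up to degree $N$, where $\deg t_{\alpha,k}=k$, and $N$ is arbitrary.

\emph{Step 2: \eqref{hm} is a Wick relation.} Let $X$ be a totally ordered set containing infinitely many Miwa points of each direction. Fix an even $n$. For finite $S\subset X$ of even size put
\begin{align*}
\Pi(S)=E(S)\,(T_S\tau)_n,\qquad E(S)=\prod_{a<b\text{ in }S}E_{ab}.
\end{align*}
This function takes values in the fraction field of the formal series in $\mt$ and the $\zeta_a$. Let $P,Q\subset X$ have odd size and let $Z=P\sd Q$. Put $\delta_a=-1$ on $P\setminus Q$ and $\delta_a=1$ on $Q\setminus P$. If $a$ is the $r$-th element of $Z$, then
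\begin{align*}
(-1)^rE(P\sd\{a\})E(Q\sd\{a\})=E(P)E(Q)\prod_{b\in Z\setminus\{a\}}E_{ba}^{-\delta_a\delta_b}.
\end{align*}
Reversing the directions of the points of $P\setminus Q$ replaces $T_a$ by $T_a^{\delta_a}$ and $E_{ba}$ by $E_{ba}^{\delta_a\delta_b}$. Consequently, the Wick relation \eqref{wick} for $\Pi$ and $(P,Q)$ is $E(P)E(Q)$ times the relation \eqref{hm} for the reversed set $Z$, taken at $u=n+\sum_{a\in P}f_a$ and with $\mt$ shifted by $\sum_{a\in P}[\zeta_a]_{f_a}$. Every relation \eqref{hm} arises in this way for a suitable $n$, already with $|P|=1$.

\emph{Step 3: conclusion.} Assume the four-point relation and a connected support. By Step 2, $\Pi$ satisfies the four-term Wick relations. Also, $\Pi(S)\neq0$ exactly when $n+\sum_{a\in S}f_a$ is in the support of $\tau$. Two sets with the same sum of directions are joined by moves that preserve this sum: adding or deleting two points of opposite directions, and exchanging two points of equal direction. A lattice step $f+g$ is realized by adding two new points. So the support of $\Pi$ is nonempty and connected. By Lemma \ref{lemA}(ii), $\Pi$ satisfies all Wick relations, and Steps 2 and 1 give \eqref{bi}.

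Conversely, a solution of \eqref{bi} satisfies \eqref{hm} by Step 1. The support of its function $\pi$ is connected by Lemma \ref{lemA}(ii), and each move changes the charge by some $f+g$. So the support of $\tau$ is connected.

Finally, let $\tau_0=\tau_{6e_1}=1$ and let all other members vanish. No four-point relation involves both points, and each point alone gives a solution of \eqref{bi}. Thus this family satisfies the four-point relation, but its support is not connected.
\end{proof}

\section{Concluding remarks}

The passage from MSOPs to the Pfaff lattice hierarchy can be reversed for any number of components. A normal molecule solution of the lowest equations determines the moments, and with them the polynomials and all higher flows. On the whole lattice, every normal solution of these equations extends to the hierarchy. By Theorem \ref{mol}(b), it also agrees to any finite order with a translated MSOP $\tau$-function. Through the identification in \cite{sz25b}, these results apply to the multi-component Pfaff--Toda hierarchy as well.

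Some questions remain. The extensions in Theorem \ref{main}(b) are formal, and we have not addressed their convergence. Theorem \ref{nogo} rules out a local criterion for arbitrary connected supports, but it leaves open which supports other than $\N^p$ and $\Z^p$ allow an extension theorem. Finite boxes are the first case to consider. One may also look for an analogue for the partial-skew-orthogonal polynomials of \cite{yaoli}, where both parities of $n$ occur.

\appendix

\section{Pfaffian identities}

Let $X$ be a totally ordered set, and let $\pi$ be a function from the finite subsets of $X$ of even size to a field. The \emph{Wick relations} are
\begin{align}\label{wick}
\sum_{r=1}^k(-1)^r\,\pi(P\sd\{i_r\})\,\pi(Q\sd\{i_r\})=0,\qquad P\sd Q=\{i_1<\dots<i_k\},
\end{align}
for all finite $P,Q\subset X$ of odd size. Those with $k=4$ are the \emph{four-term} relations. Two sets are \emph{adjacent} if their symmetric difference has two elements, and connectedness refers to this notion.

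Part (i) of the next lemma is classical; see for instance \cite{wenzel}. Part (ii) is a variant of a result of Baker and Jin \cite{bj}, who assume that the support is an orthogonal matroid. We need only that it is connected.

\begin{lemma}\label{lemA}
Suppose that $\pi(S_*)\neq0$.
\begin{enumerate}
\item[(i)] The Wick relations hold if and only if there is a skew-symmetric matrix $A$ with $\pi(S_*\sd S)=\pi(S_*)\Pf A_S$ for all $S$. This matrix is unique.
\item[(ii)] The Wick relations hold if and only if the four-term relations hold and the support of $\pi$ is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The relations are invariant under $\pi\mapsto\pi(S_*\sd\,\cdot\,)$ and under scaling. So we may take $S_*=\emptyset$ and $\pi(\emptyset)=1$. Necessarily $A_{ij}=\pi(\{i,j\})$ for $i<j$. The relation with $P=\{\min S\}$ and $Q=S\setminus P$ is the first-row expansion of a Pfaffian, so $\pi(S)=\Pf A_S$ by induction.

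Conversely, let $\pi(S)=\Pf A_S$ and $\nu_P(i)=(-1)^{\#\{j\in P:\,j>i\}}$. Since $k$ is even, $(-1)^r=\nu_P(i_r)\nu_Q(i_r)$. The sum $\sum_{i\in P}\nu_P(i)A_{ij}\Pf A_{P\setminus\{i\}}$ equals $\nu_P(j)\Pf A_{P\cup\{j\}}$ for $j\notin P$, and it vanishes for $j\in P$. Hence the terms of \eqref{wick} with $i_r\in Q$ add up to
\begin{align*}
\sum_{i\in P,\,j\in Q}\nu_P(i)\nu_Q(j)\,A_{ij}\,\Pf A_{P\setminus\{i\}}\Pf A_{Q\setminus\{j\}}.
\end{align*}
The terms with $i_r\in P$ give the same sum with $A_{ji}$ in place of $A_{ij}$, so the two cancel.

(ii) A nonzero Pfaffian of positive order has a nonzero principal sub-Pfaffian of order two less. By (i), the support of a solution of the Wick relations is therefore connected.

For the converse, let $\pi'$ be the solution given by (i) that agrees with $\pi$ at $S_*$ and at the sets adjacent to it. Call $S$ \emph{good} if $\pi(S)\neq0$ and $\pi=\pi'$ at $S$ and at all sets adjacent to $S$. Then $S_*$ is good. If $|T|=4$, a four-term relation expresses $\pi(S)\pi(S\sd T)$ through the values at sets adjacent to $S$. Hence, for good $S$, we also have $\pi(S\sd T)=\pi'(S\sd T)$. It follows that every set in the support of $\pi$ that is adjacent to a good set is good.

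By connectedness, the whole support of $\pi$ is good. So it is contained in the support of $\pi'$, and none of its sets is adjacent to a set on which $\pi=0$ and $\pi'\neq0$. As the support of $\pi'$ is connected, the two supports coincide. Thus $\pi=\pi'$.
\end{proof}

\end{document}
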